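\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\fq{{\mathbb F}_q}
\def\bfq{{\bar{\mathbb F}}_q}
\begin{document}
\title{A gap below the Hasse--Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by the work of Giulietti, Korchm\'aros and Torres on the Suzuki curve and the genera of maximal curves, we show that a curve of large genus over a finite field cannot come close to the Hasse--Weil--Serre bound without attaining it. Over a field of square order $q$, a non-maximal curve of genus $g$ misses the bound by at least $\min\{g^2/q,\ g/(2q^{1/4})\}$.
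\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ be a (projective, geometrically irreducible, non-singular) curve of genus $g\ge1$ over $\fq$ with $N$ rational points, and let $m=\lfloor2\sqrt q\rfloor$. The \emph{defect} of $\cX$ is the integer
$$
\delta=q+1+gm-N,
$$
which is non-negative by the Hasse--Weil--Serre bound. When $q$ is a square, the curves of defect $0$ are the maximal curves. Curves of small positive defect have been studied by Serre \cite{serre}, Lauter \cite{lauter}, and Howe and Lauter \cite{hl1}, \cite{hl2}. For instance, defect $1$ does not occur for $g\ge3$, defect $2$ is severely restricted, and larger defects have been excluded by computer for many individual pairs $(q,g)$. The bounds of Ihara \cite{ihara} and Oesterl\'e give no improvement when $g\le(q-\sqrt q)/2$. In that range we know of no earlier result excluding an interval of defects whose length grows like a power of $q$.

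In this paper we prove such a result: a nearly maximal curve of large genus is maximal.

\begin{theorem}\label{t1}
Let $q=\ell^2$, and suppose that $\cX$ is not maximal. Then both of the following hold.
\begin{itemize}
\item[I)] $\displaystyle\delta\ge\frac{4(\ell-1)g+\ell^2-2\ell+5}{\ell^2+2\ell+3}$\,;
\item[II)] $\displaystyle\delta\ge\min\Big\{\frac{g^2}{\ell^2},\ \frac{g}{2\sqrt\ell}\Big\}$\,.
\end{itemize}
\end{theorem}

The first estimate is the better one over small fields. The second has the larger order of magnitude: when $g$ has order $q$, it excludes all positive defects up to a constant times $q^{3/4}$. There is also a gap over every finite field.

\begin{theorem}\label{t2}
Let $q$ be any prime power. Then either $\delta=0$, or
$$
\delta>\frac{(m-2)g}{3(\sqrt q+1)^2+1}\,.
$$
\end{theorem}

Both theorems rest on a constraint satisfied by the zeta function of any curve with more than $2g-2$ rational points. Write the characteristic polynomial of the Frobenius endomorphism of the Jacobian of $\cX$ as $\prod_{i=1}^g(t^2-x_it+q)$. The $x_i$ are real, $|x_i|\le2\sqrt q$, and $N=q+1-\sum x_i$.

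\begin{theorem}\label{t3}
Suppose that $N>2g-2$. Let $P\in\mathbb Z[t]$ vanish at $x_{k+1},\ldots,x_g$ and at none of $x_1,\ldots,x_k$, where $1\le k\le g$. Then
$$
(N-2g+2)^k\le k!\,\prod_{i=1}^k|P(x_i)|\,(q+1-x_i)\,.
$$
\end{theorem}

The product of the $P(x_i)$ is a resultant. That such a resultant controls how two factors of the Jacobian are glued together is the idea behind the methods of \cite{serre}, \cite{hl1}, \cite{hl2}. For $k=1$, Theorem \ref{t3} is essentially the argument of Howe and Lauter which produces a map of small degree to an elliptic curve. Our contribution is to treat factors of every dimension and, for Theorem \ref{t1} II), to bound the genus of the image of $\cX$ in such a factor.

The motivation comes from the problem of determining $N_q(g)$, the largest number of rational points on a curve of genus $g$ over $\fq$. Quotient curves, such as those of the Suzuki curve in \cite{gkt}, supply many genera of maximal curves, and hence many cases of equality in the Hasse--Weil bound. Long intervals of genera are also known to contain no maximal curve, see \cite{ft}, \cite{kt}, and see \cite{taf} for recent work on the genus of maximal curves. By itself, non-existence of a maximal curve lowers the bound on $N_q(g)$ only by $1$. Theorem \ref{t1} turns it into a much larger saving.

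\begin{corollary}\label{c1}
Let $q=\ell^2$.
\begin{itemize}
\item[i)] If $g>\lfloor(\ell^2-\ell+4)/6\rfloor$, and $g$ is neither $\lfloor(\ell-1)^2/4\rfloor$ nor $\ell(\ell-1)/2$, then
$$
N_q(g)\le q+1+\Big(2\ell-\frac1{2\sqrt\ell}\Big)g\,.
$$
\item[ii)] If $g>(\ell-1)^2/4$ and $\delta<g/(2\sqrt\ell)$, then $\cX$ is the Hermitian curve.
\end{itemize}
\end{corollary}

The table gives some instances of Theorem \ref{t1} for genera as in i).
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(q,g)$ & Hasse--Weil bound & $N_q(g)\le$ & Estimate used\\
\hline\hline
$(64,27)$ & $497$ & $487$ & I)\\ \hline
$(81,35)$ & $712$ & $700$ & I)\\ \hline
$(256,100)$ & $3457$ & $3435$ & I)\\ \hline
$(1024,400)$ & $26625$ & $26578$ & I)\\ \hline
$(65536,30000)$ & $15425537$ & $15424599$ & II)\\ \hline
\end{tabular}
\end{center}

Our theorems do not decide for which genera defect $0$ occurs, and the gaps they give are bounded when $g=O(\sqrt q)$. We do not know whether the exponent $3/4$ is best possible.

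\section{Preliminary results on abelian varieties}\label{abelian}

We collect the facts on abelian varieties that will be used. They hold in every characteristic, and \cite{mumford} is a general reference. Kernels and intersections are taken as group schemes.

\begin{result}\label{Ris1}
Let $(J,\Theta)$ be a principally polarized abelian variety of dimension $g$, identified with its dual. Let $A$ be an abelian subvariety of codimension $k\ge1$, and let $\pi:J\to C=J/A$ be the quotient map. Then $\pi$ is smooth, and $\pi^\vee:C^\vee\to J$ is a closed immersion. If $B$ denotes its image, then $A\cap B$ is finite of order $\chi^2$, where
$$
\chi=\frac{(\Theta^{g-k}\cdot A)}{(g-k)!}
$$
is a positive integer.
\end{result}

Indeed, $B$ is the kernel of $J\to A^\vee$, so that $A\cap B$ is the kernel of the polarization induced by $\Theta$ on $A$.

A line bundle $L$ on an abelian variety $C$ defines a homomorphism $\phi_L:C\to C^\vee$.

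\begin{result}\label{Ris2}
Let $C$ be an abelian variety of dimension $k$ over an algebraically closed field, and let $(J,\Theta)$ be as above, over the same field.
\begin{itemize}
\item[i)] Every homomorphism $\lambda:C\to C^\vee$ with $\lambda^\vee=\lambda$ is of the form $\phi_L$.
\item[ii)] If $L$ is nef and $\phi_L$ is an isogeny, then $L$ is ample. In that case $h^0(L)^2=\deg\phi_L$, the bundle $L^3$ is very ample, and $h^0(L^3)=3^kh^0(L)$.
\item[iii)] Let $M$ be a line bundle on $J$ such that $\phi_M$ has characteristic polynomial $\prod_{i=1}^g(t-t_i)^2$. Then $(\Theta^{g-1}\cdot M)=(g-1)!\sum t_i$. If all $t_i\ge0$, then $M$ is nef.
\end{itemize}
\end{result}

For these statements see \cite[\S\S16, 17, 20, 21, 23]{mumford}. For an abelian variety over $\fq$, let $F$ denote the Frobenius endomorphism and $V=qF^{-1}$ the Verschiebung.

\begin{result}\label{Ris3}
Let $B$ be an abelian variety over $\fq$ on which $F$ has characteristic polynomial $\prod(t^2-x_it+q)$. Then $F$ is semisimple, and the Rosati involution of a polarization defined over $\fq$ interchanges $F$ and $V$. Furthermore,
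$$
\#B(\fq)=\prod(q+1-x_i),\qquad \deg(F+a)=\prod(a^2+ax_i+q)\quad(a\in\mathbb Z).
$$
For $P\in\mathbb Z[t]$, the endomorphism $P(F+V)$ has characteristic polynomial $\prod(t-P(x_i))^2$ and degree $\prod P(x_i)^2$.
\end{result}

\section{Preliminary results on curves}\label{curves}

From now on, $(J,\Theta)$ is the Jacobian of $\cX$. When $\cX$ has a rational point, we use it to define the Abel--Jacobi embedding $\iota:\cX\to J$ over $\fq$. For $1\le k\le g$, let $W_k$ be the sum of $k$ copies of $\iota(\cX)$.

\begin{result}[\cite{milne}, \cite{mattuck}]\label{Ris4}
The map $\iota^*:H^0(J,\Omega^1)\to H^0(\cX,\Omega^1)$ is an isomorphism. The sum map $\cX^k\to W_k$ has degree $k!$, and $(g-k)!\,W_k$ is numerically equivalent to $\Theta^{g-k}$.
\end{result}

The last assertion is Poincar\'e's formula. We also need a weak form of Castelnuovo's bound; for its validity in positive characteristic see \cite{rathmann}.

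\begin{result}\label{Ris5}
An integral non-degenerate curve of degree $d$ in $\mathbf P^s$, $s\ge2$, has geometric genus at most $d^2/(2(s-1))$.
\end{result}

The next result is used only for Corollary \ref{c1}.

\begin{result}[\cite{ihara}, \cite{ft}, \cite{kt}, \cite{rs}]\label{Ris6}
The genus of a maximal curve over $\mathbb F_{\ell^2}$ is at most $\lfloor(\ell^2-\ell+4)/6\rfloor$, or equals $\lfloor(\ell-1)^2/4\rfloor$ or $\ell(\ell-1)/2$. If it exceeds $(\ell-1)^2/4$, then the curve is the Hermitian curve $Y^\ell+Y=X^{\ell+1}$.
\end{result}

Throughout the rest of the paper we put
$$
\gamma:=\frac{N-2g+2}{(\sqrt q+1)^2}\,.
$$
We will use the elementary estimates
\begin{equation}\label{fact}
\frac{k+3}4\le(k!)^{1/k}\le\frac{k+1}2\qquad(k\ge1).
\end{equation}
The upper one is the inequality between the geometric and arithmetic means. The lower one is checked directly for $k\le3$, and follows from $k!\ge((k+1)/e)^k$ for $k\ge4$.

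\section{Bounds arising from a quotient of the Jacobian}\label{quotient}

In this section we assume that $N>2g-2$. In particular, $\cX$ has a rational point. Let $A$ be an abelian subvariety of $J$ over $\fq$ of codimension $k\ge1$, and let $\pi$, $B$, $C$, $\chi$ be as in Result \ref{Ris1}. Define
$$
f:=\pi\iota:\cX\to C,\qquad
\sigma:\cX^k\to C,\quad (y_1,\ldots,y_k)\mapsto f(y_1)+\ldots+f(y_k)\,.
$$
Both maps are defined over $\fq$.

\begin{lemma}\label{degree}
The map $\sigma$ is surjective of degree $k!\,\chi$.
\end{lemma}

\begin{proof}
The fibres of $\pi$ are the translates of $A$. By the projection formula, the degree of $\pi:W_k\to C$ is $(W_k\cdot A)$, and this equals $\chi>0$ by Poincar\'e's formula. Since $\cX^k\to W_k$ has degree $k!$, the claim follows.
\end{proof}

Some fibres of $\sigma$ may have positive dimension. We avoid them by counting only the points at which $\sigma$ is \'etale.

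\begin{proposition}\label{count}
We have $(N-2g+2)^k\le k!\,\chi\,\#C(\fq)$. In particular,
\begin{equation}\label{gamma}
\gamma\le(k!\,\chi)^{1/k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U_0:=f^*H^0(C,\Omega^1)$. As $\pi$ is smooth, Result \ref{Ris4} shows that $U_0$ is a $k$-dimensional space of regular differentials on $\cX$. The cotangent map of $\sigma$ at $(s_1,\ldots,s_k)$ is the evaluation $\omega\mapsto(\omega(s_1),\ldots,\omega(s_k))$ on $U_0$. Hence $\sigma$ is \'etale at that point if no non-zero element of $U_0$ vanishes at all the $s_i$.

We choose $s_1,\ldots,s_k\in\cX(\fq)$ one after another. Let $U_i$ be the space of the differentials in $U_0$ vanishing at $s_1,\ldots,s_i$. Suppose that $i<k$ and $\dim U_i=k-i$, and take $\omega\ne0$ in $U_i$. As $\omega$ has at most $2g-2$ zeros, there are at least $N-2g+2$ rational points $s_{i+1}$ with $\omega(s_{i+1})\ne0$. For each of them $\dim U_{i+1}=k-i-1$. Thus $\sigma$ is \'etale at $(N-2g+2)^k$ or more rational points of $\cX^k$.

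All these points are mapped into $C(\fq)$. A fibre of $\sigma$ contains at most $\deg\sigma$ points at which $\sigma$ is \'etale, so the first assertion follows from Lemma \ref{degree}. For the second, note that $\#C(\fq)\le(\sqrt q+1)^{2k}$ by Result \ref{Ris3}.
\end{proof}

Now let $P$ and $k$ be as in Theorem \ref{t3}. Put $T:=P(F+V)$, and take for $A$ the reduced identity component of $\ker T$. As $F$ is semisimple, so is $T$. Hence $A$ has dimension $g-k$ and corresponds to $x_{k+1},\ldots,x_g$, while both $B$ and $C$ correspond to $x_1,\ldots,x_k$. We say that $A$, $B$, $C$ and $\chi$ are \emph{associated to} $P$.

\begin{proof}[Proof of Theorem \ref{t3}]
The endomorphism $T$ vanishes on $A$, and it restricts to an isogeny of $B$ of degree $\prod_{i\le k}P(x_i)^2$. The kernel of this isogeny contains $A\cap B$, whence
\begin{equation}\label{chi}
\chi\le\prod_{i=1}^k|P(x_i)|\,.
\end{equation}
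Since $\#C(\fq)=\prod_{i\le k}(q+1-x_i)$, Proposition \ref{count} gives the theorem.
\end{proof}

\begin{corollary}\label{sum}
For every $P\in\mathbb Z[t]$, the sum $\sum_{i=1}^g|P(x_i)|$ is either $0$ or at least $\gamma$.
\end{corollary}

\begin{proof}
If the sum is not zero, then \eqref{gamma} and \eqref{chi} give
$\gamma^k\le k^k\prod_{i\le k}|P(x_i)|\le\big(\sum_{i\le k}|P(x_i)|\big)^k$.
\end{proof}

\begin{remark}
Let $q=2q_0^2$. Every curve covered over $\fq$ by the Suzuki curve has all $x_i$ equal to $-2q_0$, see \cite[Section 3]{gkt}. Corollary \ref{sum} shows that these zeta functions are isolated too: any curve over $\fq$ has either all $x_i=-2q_0$, or $\sum|x_i+2q_0|\ge\gamma$.
\end{remark}

\section{Curves of positive defect over an arbitrary finite field}\label{arbitrary}

Here we need Siegel's theorem \cite{siegel} that the conjugates of a totally positive algebraic integer other than $1$ have mean at least $3/2$. It was first applied to defects by Serre \cite{serre}.

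\begin{proof}[Proof of Theorem \ref{t2}]
Assume that $\delta>0$. We claim that $\gamma\le3\delta$. For this we may suppose that $N>2g-2$.

Let $t_i:=m+x_i$, so that $t_i>-1$ and $\sum t_i=\delta$. Arrange the indices so that the non-zero ones are $t_1,\ldots,t_k$. The numbers $1+t_1,\ldots,1+t_k$ form complete sets of conjugates of totally positive algebraic integers other than $1$. Siegel's theorem gives $k+\delta\ge3k/2$, that is $k\le2\delta$.

At most $k-1$ of the $t_i$ are negative, and hence $\sum|t_i|\le\delta+2(k-1)$. Apply \eqref{gamma} and \eqref{chi} with $P(t)=t+m$. By \eqref{fact} and the inequality between the means,
$$
\gamma\le\frac{k+1}2\cdot\frac{\delta+2(k-1)}k\le\delta+k\le3\delta\,.
$$
This proves the claim. Since $N-2g+2=q+3+(m-2)g-\delta$, the theorem follows.
\end{proof}

\section{The genus of a curve generating an abelian variety}\label{genus}

In this section $C$ is an abelian variety of dimension $k\ge1$ over an algebraically closed field. For $E\subseteq C$, let $jE$ be the set of all sums of $j$ elements of $E$, with $0E=\{0\}$. Let $\cZ\subseteq C$ be an integral closed curve with $k\cZ=C$.

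Bounds of Castelnuovo type for such curves are due to Debarre \cite{debarre} and to Pareschi and Popa \cite{pp}. We need one which improves as the degree of the polarization grows. The first step is to show that a line bundle with many sections on $C$ cuts out a large linear series on some translate of $\cZ$.

\begin{lemma}\label{interp}
Let $M$ be a line bundle on $C$ with $h^0(M)>0$. Let $r$ be the largest rank of the restriction maps $H^0(C,M)\to H^0(c+\cZ,M)$, with $c$ ranging over $C$. Then
$$
h^0(M)\le\binom{r+k-1}{k}.
$$
\end{lemma}

\begin{proof}
Take $c_0$ for which the rank is $r$. There is a set $E\subset\cZ$ of $r$ points such that the points of $c_0+E$ impose independent conditions on $H^0(C,M)$. Let $U$ be the set of all $c\in C$ for which $c+E$ has this property. Then $U$ is open and non-empty. By the maximality of $r$,
\begin{equation}\label{extend}
\text{for $c\in U$, a section vanishing on $c+E$ vanishes on $c+\cZ$.}
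\end{equation}
As $(k-1)E$ is finite, we may fix $c$ with $c+(k-1)E\subset U$.

Suppose that $u\in H^0(C,M)$ vanishes on $c+kE$. We show by induction on $j$ that $u$ vanishes on $c+j\cZ+(k-j)E$ for $0\le j\le k$. Assume this for some $j<k$, and fix $e\in(k-j-1)E$. Consider the points $(z_1,\ldots,z_j)\in\cZ^j$ for which
$$
c':=c+z_1+\ldots+z_j+e
$$
lies in $U$. They form an open set containing $E^j$, and this set is dense because $\cZ^j$ is irreducible. For each such point, $u$ vanishes on $c'+E$ by the induction hypothesis, and hence on $c'+\cZ$ by \eqref{extend}. By density $u$ vanishes on $c+(j+1)\cZ+e$, which completes the induction.

For $j=k$ we obtain $u=0$. Therefore $h^0(M)\le\#(kE)\le\binom{r+k-1}{k}$.
\end{proof}

\begin{proposition}\label{castel}
Let $L$ be an ample line bundle on $C$. Then the geometric genus $g_{\cZ}$ of $\cZ$ satisfies
$$
2g_{\cZ}\le\frac{9\,(L\cdot\cZ)^2}{(k!\,h^0(L))^{1/k}}\,.
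$$
\end{proposition}

\begin{proof}
Put $\rho:=(k!\,h^0(L))^{1/k}$, and apply Lemma \ref{interp} to $M=L^3$. This gives
$$
(3\rho)^k\le r(r+1)\cdots(r+k-1)\le\Big(r+\frac{k-1}2\Big)^k.
$$
By \eqref{fact} we have $(k+3)/2\le2\rho$. Hence $r-2\ge3\rho-(k+3)/2\ge\rho\ge1$. Since $L^3$ is very ample, it embeds a suitable translate of $\cZ$ as a non-degenerate curve of degree $3(L\cdot\cZ)$ in $\mathbf P^{r-1}$. The claim now follows from Result \ref{Ris5}.
\end{proof}

\section{Curves of positive defect over a field of square order}\label{square}

Let $q=\ell^2$, and assume that $\delta>0$ and $N>2g-2$. We use the following notation:
\begin{itemize}
\item $t_i:=2\ell+x_i\ge0$, the non-zero ones being $t_1,\ldots,t_k$, so that $t_1+\ldots+t_k=\delta$;
\item $D:=t_1\cdots t_k$, which is a positive integer;
\item $T:=F+V+2\ell$;
\item $A$, $B$, $C$, $\chi$ are associated to $P(t)=t+2\ell$, and $\pi$, $f$, $\sigma$ are as in Section \ref{quotient}.
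\end{itemize}
The inequality between the means gives
\begin{equation}\label{means}
1\le D\le(\delta/k)^k,\qquad\text{and in particular}\quad k\le\delta\,.
\end{equation}
Since Frobenius acts on $A$ as an integer, \eqref{chi} can be sharpened. Howe and Lauter \cite{hl2} used the same feature to restrict the gluing of supersingular factors.

\begin{lemma}\label{half}
We have $\chi^2\le D$.
\end{lemma}

\begin{proof}
Let $G$ be an abelian variety over $\fq$. Its Frobenius endomorphism factors as $F=\varphi'\varphi$, where $\varphi:G\to G^{(\ell)}$ and $\varphi':G^{(\ell)}\to G^{(q)}=G$ are the relative $\ell$-power Frobenius maps. Both are isogenies of degree $\ell^{\dim G}$. Let $v:G\to G^{(\ell)}$ be the Verschiebung with $\varphi'v=\ell$, and put $\psi_G:=\varphi+v$. Then
$$
F+\ell=\varphi'\psi_G\,,
$$
and $\psi_G$ is functorial in $G$.

On $A$, the endomorphism $F$ is semisimple with all eigenvalues equal to $-\ell$. Hence $F+\ell=0$ there, and $\psi_A=0$. On $B$, Result \ref{Ris3} gives $\deg(F+\ell)=\ell^kD$, so that $\psi_B$ is an isogeny of degree $D$. As $\psi_J$ vanishes on $A$ and restricts to $\psi_B$ on $B$, the group scheme $A\cap B$ lies in $\ker\psi_B$. Comparing orders, we obtain the claim.
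\end{proof}

\begin{lemma}\label{bundle}
Over $\bfq$, there is an ample line bundle $L$ on $C$ with $\deg f^*L=\delta$ and $h^0(L)\ge\chi$.
\end{lemma}

\begin{proof}
Since $T$ vanishes on $A$, we have $T=\tau\pi$ for some $\tau:C\to J$. By Result \ref{Ris3}, $T=T^\vee=\pi^\vee\tau^\vee$, so that the image of $\tau$ lies in $B$. As $\pi^\vee$ is a closed immersion,
$$
T=\pi^\vee\lambda\pi
$$
for a unique $\lambda:C\to C^\vee$. Dualizing and using uniqueness, we get $\lambda^\vee=\lambda$. By Result \ref{Ris2} i), $\lambda=\phi_L$ for a line bundle $L$, and then $T=\phi_{\pi^*L}$.

Under the isomorphism $\pi^\vee:C^\vee\to B$, the restriction of $T$ to $B$ becomes $\lambda\circ\pi\pi^\vee$, and the kernel of $\pi\pi^\vee$ becomes $A\cap B$. Taking degrees gives $D^2=\chi^2\deg\lambda$. In particular, $\lambda$ is an isogeny.

By Result \ref{Ris2} iii), $\pi^*L$ is nef. As $\pi$ is surjective, $L$ is nef too, and hence ample. Furthermore, $h^0(L)=D/\chi\ge\chi$ by Lemma \ref{half}. Finally, Poincar\'e's formula and Result \ref{Ris2} iii) give
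$$
\deg f^*L=(W_1\cdot\pi^*L)=\frac{(\Theta^{g-1}\cdot\pi^*L)}{(g-1)!}=\sum t_i=\delta\,.\qedhere
$$
\end{proof}

We can now show that a curve of small positive defect is a covering of small degree of a curve of small genus.

\begin{proposition}\label{cover}
There is a morphism $\cX\to\cY$ of curves over $\fq$ whose degree $n$ satisfies
$$
1\le n\le\sqrt\delta\,,\qquad 2g_{\cY}\le\frac{9\delta^2}{n^2\gamma}\,,
$$
where $g_{\cY}$ is the genus of $\cY$. Consequently,
\begin{equation}\label{key}
n\,\big(N-n(q+1)\big)\,\gamma\le9\ell\delta^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cZ:=f(\cX)$. By Lemma \ref{degree}, $\cZ$ is a curve with $k\cZ=C$. Let $\cY$ be its non-singular model, and let $n$ be the degree of the induced morphism $\cX\to\cY$, which need not be separable.

The map $\sigma$ factors through $\cX^k\to\cY^k$, of degree $n^k$, followed by the map from $\cY^k$ to the $k$-th symmetric power of $\cY$, of degree $k!$. Hence $n^k\le\chi$ by Lemma \ref{degree}. Lemma \ref{half} and \eqref{means} now give $n^2\le\delta/k\le\delta$.

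For $L$ as in Lemma \ref{bundle} we have $(L\cdot\cZ)=\delta/n$, and \eqref{gamma} gives $(k!\,h^0(L))^{1/k}\ge\gamma$. The bound on $g_{\cY}$ follows from Proposition \ref{castel}.

Finally, the Hasse--Weil bound for $\cY$ yields
$$
N\le n\,\#\cY(\fq)\le n(q+1)+2n\ell g_{\cY}\le n(q+1)+\frac{9\ell\delta^2}{n\gamma}\,,
$$
which is \eqref{key}.
\end{proof}

In the two remaining proofs we no longer assume that $N>2g-2$.

\begin{proof}[Proof of Theorem \ref{t1}]
I) We claim that $2\gamma\le\delta+1$. This is trivial for $N\le2g-2$. Otherwise, \eqref{gamma}, \eqref{fact}, Lemma \ref{half} and \eqref{means} give
$$
\gamma\le\frac{k+1}2\sqrt{\frac\delta k}\le\frac{\delta+1}2\,,
$$
because $(k+1)/\sqrt k$ increases with $k$, and $k\le\delta$. Since $N-2g+2=\ell^2+3+(2\ell-2)g-\delta$, the claim is equivalent to I).

II) For $2\le\ell\le9$ one checks that $8\sqrt\ell\,(\ell-1)\ge\ell^2+2\ell+3$. Hence I) already gives
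\begin{equation}\label{small}
\delta\ge\frac g{2\sqrt\ell}\qquad(\ell\le9).
\end{equation}
Let $\ell\ge11$, and suppose that $\delta<g^2/\ell^2$ and $\delta<g/(2\sqrt\ell)$. Then $\delta<g/4$, so that $N-2g+2>(2\ell-3)g$. Thus Proposition \ref{cover} applies, with
$$
\gamma>\frac{(2\ell-3)g}{(\ell+1)^2}\,,\qquad n<\frac g\ell\,.
$$
If $n=1$, then $N-n(q+1)=2\ell g-\delta>(2\ell-1)g$. If $n\ge2$, then
$$
N-n(q+1)>2\ell g-\delta-\Big(\ell+\frac1\ell\Big)g>\Big(\ell-\frac12\Big)g\,.
$$
In both cases $n(N-n(q+1))>(2\ell-1)g$, and \eqref{key} gives
$$
\frac{(2\ell-1)(2\ell-3)}{(\ell+1)^2}\,g^2<9\ell\delta^2<\frac94\,g^2.
$$
This means that $7\ell^2-50\ell+3<0$, which is false for $\ell\ge11$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For $\ell\ge11$ we have $\ell-1\ge3\sqrt\ell$. Therefore both $(\ell^2-\ell+4)/6$ and $(\ell-1)^2/4$ are at least $\ell^{3/2}/2$, and for $g$ as in i) or ii) the minimum in Theorem \ref{t1} II) equals $g/(2\sqrt\ell)$. Together with \eqref{small}, this shows that for every $\ell$ a curve of such a genus with $\delta<g/(2\sqrt\ell)$ is maximal. Both assertions now follow from Result \ref{Ris6}.
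\end{proof}

\end{document}
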